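\documentclass[12pt]{amsproc}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\begin{document}
\title[Finite coverings of commutators]
{On finite coverings of commutators in profinite groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acciarri and Shumyatsky proved that if the values of an outer commutator word $w$ in a profinite group $G$ are covered by finitely many periodic subgroups, then $w(G)$ is locally finite. We give a short proof. Two elementary statements about abstract groups, together with Baire's theorem, show that $w(G)$ is periodic. Zelmanov's theorem is used only in the last line, to pass from periodicity to local finiteness. We also prove the companion theorem on coverings by subgroups of finite rank.
\end{abstract}
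\maketitle

\section{Introduction}

If a group is the union of finitely many subgroups, then one of them has finite index, by a theorem of B.H. Neumann \cite{Neu}. Finiteness conditions therefore tend to pass from the members of a finite covering to the whole group. One may ask for the same when only the values of a word $w$ are covered, with the verbal subgroup $w(G)$ in place of the group $G$. Early results of this type concern coverings by Chernikov subgroups \cite{RS} and by cyclic subgroups \cite{FS}. The survey \cite{survey} describes later developments.

We consider this question for profinite groups and outer commutator words. Subgroups of profinite groups are understood to be closed, and generation is topological, unless we say otherwise. In particular $w(G)$ is closed. A single variable is an outer commutator word of weight $1$. The other outer commutator words are the words $[u,v]$, where $u$ and $v$ are outer commutator words in disjoint sets of variables. The weight is the number of variables.

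In Section 2 we prove the following theorem of Acciarri and Shumyatsky \cite[Theorem 1.1]{AS}.

\begin{theorem}\label{periodic}
Suppose that the values of an outer commutator word $w$ in a profinite group $G$ are covered by finitely many periodic subgroups $G_1,\dots,G_s$. Then $w(G)$ is locally finite.
\end{theorem}

For $w=x$ and $s=1$ this is Zelmanov's theorem that every periodic profinite group is locally finite \cite{Zel}. That theorem therefore cannot be avoided, and the real task is to show that $w(G)$ is periodic. We will find an index $j$ and a positive integer $m$ such that $g^m\in G_j$ for all $g\in w(G)$. This also shows that $w(G)$ has finite exponent if the $G_i$ do. Apart from Baire's category theorem, the only result quoted for this is Schur's theorem that a central-by-finite group has finite derived subgroup \cite[10.1.4]{Rob}.

We keep the division of the problem made in \cite{AS}: first reduce to virtually soluble groups by a category argument, then use induction on the derived length. Both parts become simpler.

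The reduction in \cite{AS} passes to a derived word, factors out two normal closures, and then analyses a coset identity one entry at a time. Detomi, Morigi and Shumyatsky later proved a statement that makes the normal closures unnecessary \cite[Corollary 2.6]{DMS2}, again by changing one entry at a time, in two inductive lemmas. Our Lemma \ref{cosets} is the form of their statement that we need. We prove it by a single induction in which the individual entries play no part.

The virtually soluble case is treated in \cite[Proposition 2.6]{AS} by means of marginal subgroups and a theorem of Mann \cite{Mann}, whose proof uses the solution of the restricted Burnside problem. The extensions to countable coverings in \cite{DMS1,DMS2} require a more elaborate commutator calculus. Here this case is settled by the pigeonhole principle, and the word disappears from it: Proposition \ref{soluble} applies to any conjugation-invariant subset. We have not found that proposition in the literature. The idea of comparing conjugates of a $w$-value that lie in one covering subgroup occurs, in a category argument, in \cite[Lemma 3.3]{DMS2}.

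Section 3, which is not needed for Theorem \ref{periodic}, deals with the companion result \cite[Theorem 1.3]{AS}. A profinite group has finite rank if, for some $r$, each of its finitely generated subgroups (equivalently, each of its subgroups) has a generating set of size at most $r$.

\begin{theorem}\label{rank}
Suppose that the values of an outer commutator word $w$ in a profinite group $G$ are covered by finitely many subgroups $G_1,\dots,G_s$ of finite rank. Then $w(G)$ has finite rank.
\end{theorem}

The quantitative results of \cite{AS} on lower central words are separate theorems and are not considered here.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The terms of the derived series of $H$ are $H=H^{(0)},H^{(1)},\dots$. A group is virtually soluble if it has a normal soluble subgroup of finite index.

\section{Periodicity of verbal subgroups}

This section contains the whole proof of Theorem \ref{periodic}. Lemma \ref{cosets} and Proposition \ref{soluble} concern abstract groups. For a subset $W$ of a group, put
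$$D(W)=\langle x^{-1}x'\mid x,x'\in W\rangle .$$
Any subgroup containing $W$ contains $D(W)$.

\begin{lemma}\label{cosets}
Let $C_1,\dots,C_n$ be cosets of a normal subgroup $H$ in a group $G$, and let $w$ be an outer commutator word of weight $n$. If
$$W=\{w(c_1,\dots,c_n)\mid c_i\in C_i\},$$
then $H^{(n-1)}\leq D(W)$.
\end{lemma}

\begin{proof}
The set $W$ lies in a single coset of $H$. It is invariant under conjugation by $H$, because each $C_i$ is. Hence $D(W)$ is a normal subgroup of $H$.

If $n=1$, then $D(W)=H$. Otherwise $w=[u,v]$ and $W=\{[x,y]\mid x\in U,\ y\in V\}$, where $U$ and $V$ are the corresponding sets for $u$ and $v$. Take generators $h$ of $D(U)$ and $k$ of $D(V)$, say $x,xh\in U$ and $y,yk\in V$. Note that $h,k\in H$. For every $z\in V$, the first two commutators in
$$[xh,z]=[x,z]^h\,[h,z]$$
give elements $[xh,z]$ and $[x,z]^h$ of $W$, so $[h,z]\in D(W)$. Taking $z=y$ and $z=yk$, we see from
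$$[h,yk]=[h,k]\,[h,y]^k$$
that $[h,k]\in D(W)$. Thus $D(U)$ and $D(V)$ commute modulo $D(W)$. By induction on the weight, both contain $H^{(n-2)}$. Therefore $H^{(n-1)}\leq D(W)$.
\end{proof}

The next step is the category argument of \cite{AS}.

\begin{lemma}\label{reduction}
Suppose that the values of an outer commutator word $w$ in a profinite group $G$ are covered by subgroups $G_1,\dots,G_s$. Then some $G_j$ contains a closed normal subgroup $L$ of $G$ such that $G/L$ is virtually soluble.
\end{lemma}

\begin{proof}
Let $n$ be the weight of $w$. The preimages of $G_1,\dots,G_s$ under the word map $G^n\to G$ are closed and cover $G^n$. By Baire's theorem, the preimage of some $G_j$ has non-empty interior. It therefore contains a product $C_1\times\dots\times C_n$ of cosets of an open normal subgroup $H$. By Lemma \ref{cosets}, $G_j$ contains $H^{(n-1)}$, and we take for $L$ the closure of $H^{(n-1)}$.
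\end{proof}

We include the proof of the following well-known fact.

\begin{lemma}\label{exponent}
Every periodic virtually soluble profinite group has finite exponent.
\end{lemma}

\begin{proof}
Such a group has a finite series of closed normal subgroups with finite or abelian factors, so we may assume that it is abelian. It is then the union of the closed subgroups $\{a\mid a^m=1\}$ for $m\geq1$. By Baire's theorem one of them is open, and so has finite index.
\end{proof}

\begin{proposition}\label{soluble}
Let $G$ be a virtually soluble abstract group generated by a conjugation-invariant subset $X$. If $X$ is covered by finitely many subgroups $G_1,\dots,G_s$ of finite exponent, then $G$ has finite exponent.
\end{proposition}

\begin{proof}
Let $e$ be a common multiple of the exponents of the $G_i$, and let $K$ be a normal soluble subgroup of finite index in $G$. We use induction on the derived length $d$ of $K$, the case $d=0$ being trivial. For $d\geq1$ the subgroup $A=K^{(d-1)}$ is abelian and normal in $G$, and by induction $G/A$ has finite exponent, say $f$.

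Let $x\in X$ and $a\in A$. Since $[x,a]\in A$ commutes with $a$, we have
$$x^{a^t}=x\,[x,a]^t\qquad (t=0,1,\dots,s).$$
All these elements belong to $X$, so two values of $t$ give elements of the same $G_i$. Hence $[x,a]^l\in G_i$ for some $l$ with $1\leq l\leq s$. It follows that $[x,a]$ lies in
$$E=\{b\in A\mid b^{\,s!\,e}=1\},$$
which is a normal subgroup of $G$ of finite exponent. We may replace $G$ by $G/E$. As $X$ generates $G$, the subgroup $A$ is now central.

If $d=1$, then $A=K$ has finite index, so $G'$ is finite by Schur's theorem. The abelian group $G/G'$ is generated by elements of order dividing $e$. Hence $G$ has finite exponent.

If $d\geq2$, then $A$ is generated by the commutators $[b,c]$ with $b,c\in K^{(d-2)}$. Both $[b,c]$ and $b^f$ lie in the central subgroup $A$, so $[b,c]^f=[b^f,c]=1$. Hence the exponent of $A$ divides $f$, and that of $G$ divides $f^2$.
\end{proof}

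\begin{proof}[Proof of Theorem \ref{periodic}]
Choose $L\leq G_j$ as in Lemma \ref{reduction}. The $w$-values of the virtually soluble group $G/L$ form a conjugation-invariant set $X$. This set is covered by the images of $G_1,\dots,G_s$, which have finite exponent by Lemma \ref{exponent}. By Proposition \ref{soluble}, the abstract subgroup generated by $X$ has finite exponent, say $m$. So does its closure $w(G)L/L$. Thus $g^m\in L\leq G_j$ for every $g\in w(G)$. In particular $w(G)$ is periodic, and by Zelmanov's theorem it is locally finite.
\end{proof}

\section{Finiteness of the rank of a verbal subgroup}

We now turn to Theorem \ref{rank}. Finite rank is preserved by subgroups, quotients and extensions of profinite groups, and finitely generated abelian profinite groups have finite rank. The reduction is again Lemma \ref{reduction}. To make an abelian normal subgroup central we follow \cite{AS} and use the next lemma. It is equivalent to \cite[Lemma 2.3]{AS}, which is deduced there from Turner-Smith's description of marginal subgroups. We give a direct proof.

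\begin{lemma}\label{central}
Let $A$ be a normal subgroup of an abstract group $G$. For an outer commutator word $w$, let $A_w$ be the subgroup generated by the $w$-values of $G$ that lie in $A$. Then $[A,w(G)]\leq A_w$.
\end{lemma}

\begin{proof}
The subgroup $A_w$ is normal in $G$, and it equals $A$ if $w$ has weight $1$. Let $w=[u,v]$. The commutator of a $u$-value and a $v$-value is a $w$-value, and it lies in $A$ if either entry does. So, by induction on the weight,
\begin{align*}
[[A,u(G)],v(G)]&\leq[A_u,v(G)]\leq A_w,\\
[u(G),[A,v(G)]]&\leq[u(G),A_v]\leq A_w.
\end{align*}
Since $w(G)\leq[u(G),v(G)]$, the result follows from the three subgroup lemma \cite[5.1.10]{Rob}.
\end{proof}

The induction ends as in Proposition \ref{soluble}, so the Schur-type theorem for rank quoted in \cite{AS} is not needed.

\begin{proof}[Proof of Theorem \ref{rank}]
After factoring out the subgroup $L$ of Lemma \ref{reduction}, which has finite rank, we may assume that $G$ has an open normal soluble subgroup $H$. Put $N=w(G)$ and $K=N\cap H$. We use induction on the derived length $d$ of $K$, taking derived subgroups to be closed. If $d=0$, then $N$ is finite. Otherwise let $A=K^{(d-1)}$. By induction $N/A$ has finite rank.

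Let $M$ be the subgroup generated by the $w$-values lying in $A$. It is normal in $G$. Since $A$ is abelian, $M$ is contained in the product of the subgroups $A\cap G_i$, and so has finite rank. We pass to $G/M$. By Lemma \ref{central}, $A$ is now central in $N$.

If $d=1$, then $N'$ is finite by Schur's theorem. The abelian group $N/N'$ is the product of the images of the subgroups $N\cap G_i$. Hence $N$ has finite rank.

If $d\geq2$, then $K^{(d-2)}/A$ is a subgroup of $N/A$, so it is generated by the images of finitely many elements $b_1,\dots,b_r$. The derived subgroup $A$ of $K^{(d-2)}$ is central, and is therefore generated by the commutators $[b_i,b_j]$. Thus $A$ has finite rank, and so does $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} C. Acciarri and P. Shumyatsky, \emph{On profinite groups in which commutators are covered by finitely many subgroups}, Math. Z. \textbf{274} (2013), 239--248. Statement numbers refer to the 2011 preprint, arXiv:1112.5879.

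\bibitem{survey} C. Acciarri and P. Shumyatsky, \emph{Coverings of commutators in profinite groups}, Rend. Semin. Mat. Univ. Padova \textbf{137} (2017), 237--257; arXiv:1511.07843.

\bibitem{DMS1} E. Detomi, M. Morigi and P. Shumyatsky, \emph{On countable coverings of word values in profinite groups}, J. Pure Appl. Algebra \textbf{219} (2015), 1020--1030; arXiv:1309.0636.

\bibitem{DMS2} E. Detomi, M. Morigi and P. Shumyatsky, \emph{On profinite groups with commutators covered by countably many cosets}, J. Algebra \textbf{508} (2018), 431--444. Statement numbers refer to arXiv:1711.04859.

\bibitem{FS} G.A. Fern\'andez-Alcober and P. Shumyatsky, \emph{On groups in which commutators are covered by finitely many cyclic subgroups}, J. Algebra \textbf{319} (2008), 4844--4851.

\bibitem{Mann} A. Mann, \emph{The exponents of central factor and commutator groups}, J. Group Theory \textbf{10} (2007), 435--436.

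\bibitem{Neu} B.H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Rob} D.J.S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{RS} J.R. Rog\'erio and P. Shumyatsky, \emph{A finiteness condition for verbal subgroups}, J. Group Theory \textbf{10} (2007), 811--815.

\bibitem{Zel} E.I. Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77} (1992), 83--95.

\end{thebibliography}

\end{document}
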